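\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RP}{\mathbf R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{How to read chaos and noise from a recurrence plot\\ with a fixed threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Line based recurrence measures do not reliably indicate determinism or chaos, and the usual derivations of dynamical invariants need a vanishing threshold. We prove that the Shannon entropy $H_N$ of the whole $N\times N$ recurrence plot avoids these pitfalls asymptotically. For smooth deterministic systems, $H_N/N$ converges at every fixed threshold outside a set of Hausdorff dimension zero. The limit is the Kolmogorov--Sinai entropy of the series whenever the recurrence neighbourhoods separate trajectories. For a scalar mixing series with Gaussian dynamical or observational noise, $H_N\sim N\log N$ for every threshold and every embedding. We also locate the crossover caused by weak noise and give a consistent estimator that uses a single plot.
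\end{abstract}

\noindent\emph{Keywords:} recurrence plot, Kolmogorov--Sinai entropy, determinism, threshold selection, observational noise

\section{Introduction}

Recurrence plots (RPs) \citep{eckmann} are often used to decide whether a time series is deterministic and whether it is chaotic. \citet{marwan} showed how easily recurrence quantification analysis (RQA) misleads on both questions. Correlations and embedding give noise a large determinism $DET$. The inverse length of the longest diagonal line can suggest a finite Lyapunov exponent for white noise. Dynamical invariants are obtained only as the threshold $\eps$ tends to zero \citep{faurekorn,thiel04a}, and the choice of $\eps$ was left as an open task.

Several other works bear on these problems. Entropies have been estimated from recurrence times \citep{baptista} and from RPs of symbolic sequences \citep{faurelesne}. \citet{grendar} proved strong laws for the RQA measures and found that $DET$ need not decrease with entropy. Closest to our approach are two proposals to study whole patterns instead of lines. \citet{corso} introduced the entropy of small square patterns, called microstates, and observed numerically that it follows the degree of chaos. \citet{hirata} distinguished deterministic from stochastic dynamics by whether the number of triangular patterns grows exponentially or faster. The use of pattern entropy, and of its growth as an indicator, goes back to these works.

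In this article we determine the growth laws, including their constants. Let $H_N$ be the entropy of the $N\times N$ plot of a $d$-variate series with Kolmogorov--Sinai (KS) entropy $h$. Under the hypotheses stated below,
\[
H_N=\begin{cases}
hN+o(N)&\text{for deterministic dynamics (Theorem~\ref{t:det})},\\
(d+o(1))\,N\log N&\text{for noisy dynamics (Theorem~\ref{t:sto})}.
\end{cases}
\]
The threshold stays fixed, and neither it nor the embedding enters the constants. The first law needs no hyperbolicity, mixing or invertibility. It survives observational noise of size $\sigma\ll1/N$, and this scale is sharp (Theorem~\ref{t:noise}).

To our knowledge these laws are new. The first is a counterpart for RPs of the theorem of \citet{bkp} on the permutation entropy of interval maps. The second was known for independent uniform points on an interval and, for $\eps\le1/4$, on a torus \citep{vcb}. Here it is proved for dependent data and delay embeddings.

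\section{Recurrence plots and their entropy}

Let $(u_i)_{i\in\mathbb Z}$ be a stationary ergodic series in $\R^d$, with time shift $T$ and KS entropy $h\in[0,\infty]$. The states
\[
x_i=(u_i,u_{i+\tau},\dots,u_{i+(m-1)\tau})\in\R^D,\qquad D=md,
\]
have a common distribution $\mu$. The choice $m=\tau=1$ means no embedding. We use the Euclidean or the maximum norm $\|\cdot\|$ and write $B(x)$ for the closed ball of radius $\eps$ about $x$. The RP and its Shannon entropy are
\[
R_{i,j}=\mathbf 1\{\|x_i-x_j\|\le\eps\},\qquad
\RP_N=(R_{i,j})_{i,j=1}^N,\qquad H_N=H(\RP_N).
\]
Thus $H_N$ is the entropy of the patterns seen in a window of size $N$ that moves along the line of identity (LOI). The window involves $N'=N+(m-1)\tau$ values of the series. Logarithms are natural, $\psi$ is the binary entropy function, and $C$ denotes constants independent of $N$.

For a finite-valued variable $Z$ put $Z^n=(Z,Z\circ T,\dots,Z\circ T^{n-1})$ and $h(T,Z)=\lim H(Z^n)/n$. We use the standard relations \citep[Ch.~4]{walters}
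\begin{equation}\label{e:std}
h(T^n,Z)\le h(T^n,Z^n)=n\,h(T,Z),\qquad
h(T^n,Z)\le h(T^n,Z')+H(Z\mid Z').
\end{equation}
The KS entropy of the infinite RP under shifts along the LOI is
\[
h_\eps=\sup_k h(T,\RP_k)\le h .
\]
Since $\RP_N$ determines $(\RP_k)^{N-k+1}$, we always have
\begin{equation}\label{e:easy}
\liminf H_N/N\ge h_\eps .
\end{equation}
The opposite inequality can fail (Subsect.~\ref{s:exc}). The difficulty is that each new state is compared with all earlier ones, so a growing RP resolves ever finer scales.

The following consequence of dominated convergence will be used twice.
\begin{itemize}
\item[(F)] If $X_N\ge0$, $\liminf X_N\ge c$ almost surely and $\limsup\E X_N\le c<\infty$, then $\E|X_N-c|\to0$.
\end{itemize}

\section{Pitfalls and remedies}

\subsection{Recurrence threshold selection}\label{s:thr}

A large threshold seems to discard the fine structure of the dynamics. But overlapping large balls cut phase space into small cells, so information is lost only when different states have the same neighbours. Conditions that exclude such twins are familiar from the reconstruction of trajectories from RPs \citep{thiel04b,robinson}. We use the following version. Put
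\[
\rho(x,x')=\mu\bigl(B(x)\,\triangle\,B(x')\bigr).
\]
Call $\eps$ \emph{separating} if
\begin{itemize}
\item[(i)] $(\mu\otimes\mu)\{\|x-y\|=\eps\}=0$, and
\item[(ii)] within a set of trajectories of probability one, any two distinct trajectories satisfy $\rho(x_i,x_i')>0$ for some $i\in\mathbb Z$.
\end{itemize}
Condition (i) excludes at most countably many thresholds. Condition (ii) holds in the following two cases.

\emph{Expansive dynamics.} Suppose that distinct trajectories are more than $\eps$ apart at some time. If $x$ is in the support of $\mu$ and $\|x-x'\|>\eps$, then a neighbourhood of $x$ lies in $B(x)\setminus B(x')$, so $\rho(x,x')>0$.

\emph{States filling a region.} Suppose that the norm is Euclidean and the support of $\mu$ is the closure of a connected open set $O$ of diameter larger than $2\eps$. By the previous argument we need only consider $0<\|x-x'\|\le\eps$. Connectedness implies that $\partial B(x)$ meets $O$ in a nonempty relatively open set, and this set is not contained in $\partial B(x')$. Hence some open subset of $O$ lies in exactly one of the two balls, and $\rho(x,x')>0$.

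The second case covers every non-constant continuous scalar observable of an ergodic flow on a compact set, because its values fill an interval. Without any embedding, all but countably many thresholds below half the range of the data are then separating.

\begin{proposition}\label{p:low}
If $\eps$ is separating, then $\liminf H_N/N\ge h$.
\end{proposition}

\begin{proof}
Let $S$ be the set of points $y$ in the support of $\mu$ with $\mu(\partial B(y))=0$. By (i), $\mu(S)=1$. Choose a dense sequence $(y_l)$ in $S$ and put $Z_k=(\mathbf 1\{x_1\in B(y_l)\})_{l\le k}$.

Let $x,x'\in S$ and $\rho(x,x')>0$. After possibly exchanging $x$ and $x'$, the open set $\{y:\|y-x\|<\eps<\|y-x'\|\}$ has positive measure, so it contains some $y_l$. By (ii), the countable family $Z_k\circ T^i$ therefore separates the trajectories in a set of probability one. It generates their $\sigma$-algebra, and thus $h(T,Z_k)\uparrow h$.

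Fix $k$ and a small $r>0$. Let $j_l$ be the first time in $\{1,\dots,N\}$ with $\|x_{j_l}-y_l\|<r$, and put $j_l=1$ if there is none. By ergodicity, the latter case has probability $o(1)$. Hence, uniformly in $i$,
\[
P\bigl(R_{i,j_l}\ne\mathbf 1\{x_i\in B(y_l)\}\bigr)\le\gamma(r)+o(1),\qquad
\gamma(r)=\max_{l\le k}\mu\bigl\{x:\bigl|\|x-y_l\|-\eps\bigr|\le2r\bigr\}.
\]
The RP, the times $j_l$ and the $kN$ error indicators determine $Z_k^N$, so
\[
H(Z_k^N)\le H_N+k\log N+kN\psi(\gamma(r)+o(1)).
\]
Divide by $N$ and let $N\to\infty$, then $r\to0$, then $k\to\infty$.
\end{proof}

\subsection{Indicators of chaos}

For a smooth system, positive KS entropy implies a positive Lyapunov exponent. It is therefore a sound indicator of chaos. We consider the following deterministic series, with $|\cdot|$ denoting the Euclidean norm or its operator norm.

\begin{itemize}
\item[(D)] We have $u_i=\varphi(z_i)$ and $z_{i+1}=f(z_i)$. Here $(z_i)$ is stationary and ergodic in a bounded Borel set $K\subset\R^q$, $f:K\to K$ is Borel, and $\varphi$ is H\"older continuous. There are $\alpha\in(0,1]$, a Borel matrix field $A$ and a Borel function $L\ge1$ with $\E\log L(z_0)<\infty$ such that
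\begin{gather*}
|A(z)|\le L(z),\qquad |A(w)-A(z)|\le L(z)|w-z|^\alpha,\\
|f(w)-f(z)-A(z)(w-z)|\le L(z)|w-z|^{1+\alpha}
\end{gather*}
for almost every $z$ and all $w\in K$ with $|w-z|\le1/L(z)$.
\end{itemize}

With $A=Df$ and constant $L$, this covers every ergodic measure of a $C^{1+\alpha}$ map on a compact invariant set. Examples are the logistic and H\'enon maps and the sampled R\"ossler and Lorenz flows. It also covers discontinuities and power-law singularities, provided the logarithm of the distance to the singular set is integrable.

\begin{theorem}\label{t:det}
Under (D) there is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero such that
\[
\lim_{N\to\infty}H_N/N=h_\eps<\infty\qquad\text{for every }\eps\notin\mathcal E .
\]
If such an $\eps$ is separating, the limit equals $h$.
\end{theorem}

The proof rests on the fact that a very accurate description of an orbit costs little more than a coarse one. Related statements about shrinking Bowen balls are known under the name of neutralized entropy \citep{borh,dongqiao}; see also arXiv:2612.30108 for endomorphisms. We give a direct proof of the form needed here. Its first step adapts the determinant argument of \citet{craig} for the density of states.

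\begin{lemma}\label{l:code}
Assume (D) and let $\eta>0$. There is a finite-valued function $\xi$ of $z_1$ with the following property. For all $N\ge2$ and $0<r<1/2$, some finite-valued function $W$ of $z_1$ determines $\xi^N$, determines each of $z_1,\dots,z_N$ to within $r$, and satisfies
\[
H(W)\le H(\xi^N)+\eta N+C\log(1/r).
\]
The constant $C$ depends only on $q$ and $\alpha$.
\end{lemma}

\begin{proof}
\emph{Step 1: the linearised dynamics has few small singular values.} Define $\cL_M:\R^{q(M+1)}\to\R^{qM}$ by
\[
(\cL_Mv)_i=v_{i+1}-A(z_i)v_i,\qquad 1\le i\le M .
\]
Let $s_1,\dots,s_{qM}$ be its singular values and $k_M(s)=\#\{l:s_l\le s\}$. Deleting the first $q$ columns leaves a triangular matrix with unit diagonal. The Cauchy--Binet formula therefore gives $\prod_l s_l^2\ge1$. Together with Hadamard's inequality this yields
\begin{align*}
\int_0^1k_M(s)\frac{ds}s&=\sum_l\log^+\frac1{s_l}\le\sum_l\log^+s_l\\
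&\le\tfrac12\log\det(I+\cL_M\cL_M^{\top})
\le\frac q2\sum_{i=1}^M\log\bigl(2+L(z_i)^2\bigr).
\end{align*}
The matrix $\cL_{jM}\cL_{jM}^\top$ differs by rank at most $2qj$ from the block diagonal matrix formed by $j$ time-shifted copies of $\cL_M\cL_M^\top$. Eigenvalue interlacing gives $\E k_{jM}(s)\ge j(\E k_M(s)-2q)$. The nondecreasing function $\kappa(s)=\liminf_l\E k_{l!}(s)/l!$ thus satisfies
\begin{equation}\label{e:dos}
\E k_M(s)\le M\kappa(s)+2q,\qquad \int_0^1\kappa(s)\frac{ds}s<\infty ,
\end{equation}
the second bound by Fatou's lemma.

\emph{Step 2: one refinement.} Put $\beta=\alpha/4$ and $\delta=e^{-t}$, with $t$ large. Suppose that a finite-valued message determines points $w_i\in K$ with $|w_i-z_i|\le\delta$ for all $i\le N$. We extend it in three parts to reach accuracy $\delta^{1+\beta}$. Since $\psi(a)\le ta+e^{-t}$, any random set $J\subset\{1,\dots,N\}$ satisfies
\begin{equation}\label{e:set}
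H(J)\le t\,\E|J|+Ne^{-t}.
\end{equation}

First transmit $J=\{i<N:L(z_i)>\delta^{-\beta}\}$. We have $\E|J|\le N\pi(t)$, where $\pi(t)=P(\log L(z_0)>\beta t)$. The receiver now knows the operator
\[
\widehat\cL v=\bigl(v_{i+1}-A(w_i)v_i\bigr)_{i<N,\ i\notin J}.
\]
For the unknown error $e=(z_i-w_i)_{i\le N}$, condition (D) gives
\[
\bigl|(\widehat\cL e)_i-\bigl(f(w_i)-w_{i+1}\bigr)\bigr|\le2\delta^{1+3\beta}\qquad(i\notin J).
\]
Let $V$ be the span of the eigenvectors of $\widehat\cL^\top\widehat\cL$ with eigenvalues at most $\delta^{2\beta}$. By inverting $\widehat\cL$ on $V^\perp$, the receiver obtains the component of $e$ in $V^\perp$ to within $2\sqrt N\delta^{1+2\beta}$.

Next transmit the component of $e$ in $V$ to within $\sqrt N\delta^{1+2\beta}$. Its norm is at most $\sqrt N\delta$, so a net with at most $(3\delta^{-2\beta})^{\dim V}\le e^{t\dim V}$ points suffices. To bound $\dim V$, consider those $v\in V$ with $(\cL_{N-1}v)_i=0$ for all $i\in J$. They form a subspace of codimension at most $q|J|$ in $V$, on which
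\[
|\cL_{N-1}v|\le(\delta^\beta+\delta^{3\beta})|v|\le2\delta^\beta|v| .
\]
The min-max principle gives $\dim V\le q|J|+q+k_{N-1}(2\delta^\beta)$. By \eqref{e:dos},
\[
\E\dim V\le qN\pi(t)+N\kappa(2e^{-\beta t})+3q .
\]

The total Euclidean error is now at most $3\sqrt N\delta^{1+2\beta}$. Hence the set $J'$ of times with error larger than $\delta^{1+\beta}/2$ has at most $36N\delta^{2\beta}$ elements. Finally transmit $J'$ and, for each $i\in J'$, the point $z_i$ to within $\delta^{1+\beta}/2$. As $|z_i-w_i|\le\delta$, this requires at most $e^{qt}$ choices for each such $i$. Choosing a point of $K$ within $\delta^{1+\beta}/2$ of each estimate gives accuracy $\delta^{1+\beta}$ at all times.

Using \eqref{e:set} for $J$ and $J'$, the added entropy is at most
\[
Nt\,g(t)+3qt,\qquad g(t)=\kappa(2e^{-\beta t})+C\pi(t)+Ce^{-2\beta t}.
\]
The function $g$ is nonincreasing. It is integrable at infinity by \eqref{e:dos} and $\E\log L<\infty$.

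\emph{Step 3: iteration.} Put $t_j=(1+\beta)^jt_0$. For $t_0$ large enough,
\[
\sum_{j\ge0}t_jg(t_j)\le\frac{1+\beta}\beta\int_{t_0/(1+\beta)}^\infty g(t)\,dt\le\eta .
\]
Let $\xi$ be the cell containing $z_1$ in a finite partition of $K$ with diameters at most $e^{-t_0}$. Start from the message $\xi^N$ and apply Step~2 for all $j$ with $t_j<\log(1/r)$. The sum of these $t_j$ is at most $(1+\beta)\beta^{-1}\log(1/r)$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
Put $r_N=e^{-\sqrt N}$ and
\[
\mathcal E_N=\Bigl\{\eps:\sum_{1\le i<j\le N}P\bigl(\bigl|\|x_i-x_j\|-\eps\bigr|\le r_N\bigr)>N^{-2}\Bigr\},\qquad \mathcal E=\limsup_N\mathcal E_N .
\]
At most $N^4$ points of $\mathcal E_N$ can have mutual distances larger than $2r_N$. So $\mathcal E_N$ is covered by $N^4$ intervals of length $4r_N$. Since $\sum_NN^4r_N^s<\infty$ for every $s>0$, the set $\mathcal E$ has dimension zero.

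Fix $\eta>0$ and apply Lemma~\ref{l:code} with length $N'$ and $r=\exp(-N^{2/3})$. As $\varphi$ is H\"older continuous, for large $N$ the message $W$ determines all distances $\|x_i-x_j\|$ to within $r_N$, and
\begin{equation}\label{e:W}
H(W)\le Nh(T,\xi)+\eta N+o(N).
\end{equation}
For $\eps\notin\mathcal E$ and large $N$, thresholding these approximate distances gives the exact RP with probability at least $1-N^{-2}$. Fano's inequality yields $H(\RP_N\mid W)\le2\log2$. In particular $H_N=O(N)$, and $h_\eps<\infty$ by \eqref{e:easy}. Since $W$ determines $\xi^N$, the relations \eqref{e:std} give
\[
Nh(T,\xi)\le h(T^N,\RP_N)+H(W\mid\RP_N)\le Nh_\eps+H(W)+2\log2-H_N .
\]
With \eqref{e:W} we obtain $H_N\le N(h_\eps+\eta)+o(N)$. Letting $\eta\to0$ and using \eqref{e:easy} proves convergence. The last assertion follows from Proposition~\ref{p:low} and $h_\eps\le h$.
\end{proof}

For this invariant, then, the threshold does not have to be small. It only has to be separating and to avoid $\mathcal E$.

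\subsection{Exceptional thresholds}\label{s:exc}

The set $\mathcal E$ cannot be omitted. At a particular threshold, a smooth system can imitate noise.

\begin{proposition}
There is a scalar series satisfying (D), with $f$ and $\varphi$ of class $C^\infty$ and $h=\log2$, for which $H_N\ge(\frac14-o(1))N\log N$ at $m=1$ and $\eps=1$.
\end{proposition}

\begin{proof}
Let $(b_l)$ be independent fair bits and $z_i=2\sum_{l\ge0}b_{i+l}3^{-l-1}$. This is an orbit of $f(z)=3z\bmod2$, which is smooth near the middle-third Cantor set. Put
\[
u_i=b_i+g_i,\qquad g_i=\sum_{k\ge1}3^{-kM_k}b_{i+M_k},\qquad M_k=2^{2^k}.
\]
The $M$th digit extends to a smooth function of $z$ whose $j$th derivative is $O(3^{jM})$. So the observable is $C^\infty$. It determines $b_i$, whence $h=\log2$. If $b_i=1$ and $b_j=0$, then $R_{i,j}=\mathbf 1\{g_i\le g_j\}$.

Let $k$ be minimal with $M_{k+1}-M_k>N$, so that $2^k=O(\log N)$. Divide the times $1\le i\le N$ into $2^k$ classes according to $(b_{i+M_1},\dots,b_{i+M_k})$. The number of times in a given class with a given value of $b_i$ has mean $N2^{-k-1}$ and variance at most $N(k+1)^2$. By Chebyshev's inequality, all these numbers exceed $N2^{-k-2}$ with probability $1-o(1)$.

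Condition on the bits $b_l$ with $l\le N+M_k$. The remaining bits entering $g_1,\dots,g_N$ have distinct indices. So the $g_i$ are conditionally independent, with a common atomless law in each class. Condition also on all $g_j$ with $j\le N$ and $b_j=0$. For each $i$ with $b_i=1$, the RP then reveals the rank of $g_i$ among the, say, $n_0$ known values of its class. These ranks are conditionally independent. The spacings of $n_0$ uniform points have expected sum of squares $2/(n_0+2)$, so by Jensen's inequality each rank has mean entropy at least $\log(n_0/2)=(1-o(1))\log N$. There are at least $N/4$ such ranks.
\end{proof}

Superexponential growth of the number of patterns at one chosen threshold is therefore no proof of stochasticity. A threshold drawn from a distribution with a density avoids $\mathcal E$ almost surely.

\subsection{Indicators of determinism}

Correlations and embedding produce diagonal lines in the RP of a stochastic process. We now show that they do not affect the leading term of $H_N$. Our assumption is the following.

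\begin{itemize}
\item[(S)] The conditional law of $u_1$ given $(u_i)_{i\le0}$ has a density, and $T^{m\tau}$ is ergodic.
\end{itemize}
The second requirement is automatic for mixing series and for $m=\tau=1$. Under (S), $\mu$ has a density $p$. Call $x$ \emph{resolved} if
\[
\liminf_{x'\to x}\rho(x,x')/\|x'-x\|>0,
\]
and let $\theta$ be the $\mu$-measure of the resolved states.

\begin{theorem}\label{t:sto}
Under (S), for every $\eps>0$,
\[
(\theta d-o(1))\,N\log N\le H_N\le dN\log N+O(N),
\]
and $h_\eps=\infty$ if $\theta>0$. We have $\theta=1$, and hence $H_N\sim dN\log N$, in each of these cases:
\begin{itemize}
\item[(a)] $p>0$ almost everywhere;
\item[(b)] the norm is Euclidean, and $p$ is positive almost everywhere on a connected open set of diameter larger than $2\eps$ and vanishes outside it.
\end{itemize}
\end{theorem}

We need a geometric lemma and a probabilistic one. Let $\Sigma=\partial B(0)$, with surface measure $ds$ and unit normal $\nu$. For $g\in L^1(\R^D)$ put
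\[
g^*(x)=\sup_{0<\|x'-x\|\le\eps}\frac1{\|x'-x\|}\int_{B(x)\triangle B(x')}|g| .
\]

\begin{lemma}\label{l:geo}
We have $\operatorname{vol}\{g^*>t\}\le C\|g\|_1/t$. If $\mu$ has a density $p$ satisfying (a) or (b), then $\theta=1$.
\end{lemma}

\begin{proof}
Put $\ell=\|x'-x\|$ and $\tilde g(a)=\int_\Sigma|g(a+s)|\,ds$, so that $\|\tilde g\|_1\le C\|g\|_1$. If $y\in B(x)\triangle B(x')$, then $y-x$ is within $\ell$ of $\Sigma$. The set $\{s\in\Sigma:\|y-x-s\|\le2\ell\}$ then has measure at least $\ell^{D-1}/C$. By Fubini's theorem,
\[
\frac1\ell\int_{B(x)\triangle B(x')}|g|\le\frac C{\ell^D}\int_{\|a-x\|\le2\ell}\tilde g(a)\,da .
\]
The Hardy--Littlewood maximal inequality proves the first claim.

For continuous $p$ of compact support, integration along lines parallel to $v$ gives the first variation formula
\begin{equation}\label{e:var}
\int_{B(x)\triangle B(x+v)}p=\int_\Sigma|v\cdot\nu(s)|\,p(x+s)\,ds+o(\|v\|).
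\end{equation}
Adding $g\in L^1$ to $p$ changes the remainder by at most $C(g^*(x)+\tilde g(x))\|v\|$. Approximation in $L^1$ and the first claim thus extend \eqref{e:var} to every density $p$, for almost every $x$. Such an $x$ is resolved if the surface integral is positive for all $v\ne0$. In case (a) this holds almost everywhere because the normals span $\R^D$. In case (b), for $\mu$-almost every $x$, the function $p(x+\cdot)$ is positive almost everywhere on a nonempty open part of the round sphere $\Sigma$, and the normals on that part span $\R^D$.
\end{proof}

For independent uniform points, \citet{vcb} bound the entropy from below through the volumes of the cells cut out by earlier balls. The next lemma uses this idea, with a supermartingale and Lemma~\ref{l:geo} taking the place of independence.

\begin{lemma}\label{l:cell}
Let $\mu$ have density $p$. For each $n$, let $Y_1,\dots,Y_n\in\R^D$ be adapted to a filtration $(\cF_j)_{j\ge0}$, and let $Y_j$ have conditional density $p_j$ given $\cF_{j-1}$. Put $\bar p_k=k^{-1}\sum_{j\le k}p_j$. Suppose that
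\begin{itemize}
\item[(1)] $\E\|\bar p_{\lfloor an\rfloor}-p\|_1\to0$ for every $a\in(0,1]$;
\item[(2)] the variables $p_j(Y_j)/\Lambda_n$ are tight, uniformly in $j$ and $n$, where $n^D/\Lambda_n\to\infty$.
\end{itemize}
Then the RP $\RP$ of $Y_1,\dots,Y_n$ satisfies $H(\RP\mid\cF_0)\ge(\theta-o(1))\,n\log(n^D/\Lambda_n)$.
\end{lemma}

\begin{proof}
Fix small $a,\eta>0$ and put $k=\lfloor an\rfloor$. Choose $c>0$, $0<r\le\eps$ and a bounded set $U$ with $\mu(U)\ge\theta-\eta$ such that
\[
\rho(x,x')\ge2c\|x-x'\|\qquad(x\in U,\ \|x-x'\|\le r).
\]
Split $U$ into $Q<\infty$ pieces of diameter at most $r$. The balls $B(Y_1),\dots,B(Y_k)$ divide these pieces into cells. Let $\Gamma(x)$ be the cell containing $x$.

Call $x$ \emph{good} if $(\bar p_k-p)^*(x)\le c$. By (1), Lemma~\ref{l:geo} and the absolute continuity of $\mu$, the expected $\mu$-measure of the points that are not good tends to zero.

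For a fixed Borel set $\Delta$, the inequality $(1-t)e^t\le1$ and successive conditioning give
\[
\E\Bigl[\mathbf 1\{Y_1,\dots,Y_k\notin\Delta\}\exp\Bigl(k\int_\Delta\bar p_k\Bigr)\Bigr]\le1 .
\]
Take $\Delta=B(x)\triangle B(x')$ with $x,x'$ in the same piece. If $x$ is good, then $\int_\Delta\bar p_k\ge c\|x-x'\|$. Hence
\[
P\bigl(x\text{ good},\ x'\in\Gamma(x)\bigr)\le e^{-ck\|x-x'\|},
\]
and integration over $x'$ gives $\E[\operatorname{vol}\Gamma(x);\,x\text{ good}]\le Cn^{-D}$. By Markov's inequality, for a large constant $M$ the $\cF_k$-measurable set
\[
G=\{x\in U:\operatorname{vol}\Gamma(x)\le Mn^{-D}\}
\]
satisfies $\E\mu(G)\ge\theta-2\eta-o(1)$. By (1),
\[
\sum_{j>k}P(Y_j\in G)=\E\int_G(n\bar p_n-k\bar p_k)=(n-k)\,\E\mu(G)+o(n).
\]
Let $S_j=\{Y_j\in G,\ p_j(Y_j)\le M\Lambda_n\}$. After enlarging $M$, condition (2) gives
\[
\sum_{j>k}P(S_j)\ge(n-k)(\theta-3\eta)-o(n).
\]

For $j>k$, let $Z_j$ be the cell $\Gamma(Y_j)$ on $S_j$ and a dummy symbol otherwise. Given $\cF_{j-1}$, every value except the dummy has probability at most $M^2\Lambda_nn^{-D}$. Moreover, $Z_j$ is determined by $\cF_{j-1}$, the row $(R_{j,l})_{l\le k}$ and a label with $Q+1$ values. Therefore
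\[
H\bigl((R_{j,l})_{l\le k}\mid\cF_{j-1}\bigr)\ge P(S_j)\log\frac{n^D}{M^2\Lambda_n}-\log(Q+1).
\]
By the chain rule, the sum of the left-hand sides over $j>k$ is at most $H(\RP\mid\cF_0)$. Let $n\to\infty$ and then $a,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sto}]
The upper bound is the counting argument of \citet{mcdiarmid}. By the theorem of \citet{warren}, $s\ge v$ polynomials of degree at most two in $v$ variables have at most $(8es/v)^v$ strict sign patterns. For either norm, $\RP_N$ is determined by the signs of at most $DN^2$ such polynomials in $v=dN'$ variables. Under (S) these are almost surely nonzero. Hence $H_N\le dN\log N+O(N)$.

For the lower bound, let $Y_1,\dots,Y_n$ be the states $x_i$ with $1\le i\le N$ and $i\equiv1,\dots,\tau\pmod{m\tau}$, in order of time. Then $n\sim N/m$. These states involve disjoint sets of data, and each successive group of $\tau$ of them uses exactly $m\tau$ consecutive values. Let $\cF_0$ be generated by $(u_i)_{i\le0}$, and $\cF_j$ by $\cF_0$ and $Y_1,\dots,Y_j$.

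By (S), each block of $m\tau$ values has a joint density given its past. So the $p_j$ exist and can be chosen with $p_{j+\tau}=p_j\circ T^{m\tau}$. The variables $p_j(Y_j)$ have at most $\tau$ different laws, so (2) holds with $\Lambda_n=1$. For almost every $y$ we have $\E p_j(y)=p(y)$, and the ergodic theorem gives $\E|\bar p_k(y)-p(y)|\to0$. This expectation is at most $2p(y)$, so (1) follows by dominated convergence. Lemma~\ref{l:cell} yields
\[
H_N\ge H(\RP_N\mid\cF_0)\ge(\theta-o(1))\,\frac Nm\,D\log N=(\theta d-o(1))\,N\log N .
\]
Finally, $N'h_\eps\ge h(T^{N'},\RP_N)\ge H(\RP_N\mid\cF_0)$, so $h_\eps=\infty$ if $\theta>0$. Cases (a) and (b) follow from Lemma~\ref{l:geo}.
\end{proof}

Case (a) includes all mixing series with nondegenerate additive Gaussian noise, whether dynamical or observational. In particular it covers two examples with which \citet{marwan} illustrated false indications of determinism: embedded white noise, and an auto-regressive process with $DET=0.6$. Both have $H_N\sim N\log N$ for all $m$, $\tau$ and fixed $\eps$.

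\subsection{Observational noise and window size}

By Theorem~\ref{t:sto}, any fixed level of noise eventually dominates $H_N$. We therefore ask for which window sizes the deterministic law remains visible. Let $H_N^\sigma$ be the entropy of the RP of $u_i+\sigma\zeta_i$, where the $\zeta_i$ are standard Gaussian vectors, independent of each other and of the dynamics.

\begin{theorem}\label{t:noise}
Assume (D), and suppose that $(z_i)$ has the same KS entropy $h$ as the observed series. Let $I$ be a bounded interval in which almost every threshold is separating, and let $\sigma=\sigma_N\to0$.
\begin{itemize}
\item[(a)] If $N\sigma\to0$, then $H_N^\sigma/N\to h$ in $L^1(I,d\eps)$.
\item[(b)] Let $d=m=1$. Suppose that $\mu$ has a density that is positive almost everywhere on an interval longer than $2\sup I$ and vanishes outside it. Suppose also that
\[
|\operatorname{Cov}(g(u_0),g(u_k))|\le c_k\operatorname{TV}(g)\|g\|_1,\qquad \sum_{k\ge0}c_k<\infty,
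\]
for all $g\in L^1(\R)$ of finite total variation $\operatorname{TV}(g)$. If $N\sigma\to\infty$, then
\[
\frac{H_N^\sigma}{N\log(N\sigma)}\to1\qquad\text{in }L^1(I,d\eps).
\]
\end{itemize}
\end{theorem}

The tent and Bernoulli maps satisfy the hypotheses of (b) when $\sup I<1/2$, since they preserve Lebesgue measure and their transfer operators at least halve the variation. So the scale in (a) cannot be improved in general.

\begin{proof}
Let $W$ be the message from the proof of Theorem~\ref{t:det}. It does not depend on $\eps$, and \eqref{e:W} gives $H(W)\le N(h+\eta)+o(N)$. Let $\hat d_{i,j}$ be the distances decoded from $W$, and $R^\sigma_{i,j}$ the entries of the noisy RP.

(a) The noisy distance differs from $\hat d_{i,j}$ by at most $r_N+\sigma\chi_{i,j}$. Here $\chi_{i,j}$ is independent of $W$ and $P(\chi_{i,j}\ge t)\le Ce^{-ct^2}$ for some $c>0$. Thus $W$ predicts $R^\sigma_{i,j}$ correctly unless $|\hat d_{i,j}-\eps|\le r_N+\sigma\chi_{i,j}$, and
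\[
\int_IH(R^\sigma_{i,j}\mid W)\,d\eps\le2r_N\log2+2\sigma\int_0^\infty\psi\bigl(\min\{\tfrac12,Ce^{-ct^2}\}\bigr)dt\le C(r_N+\sigma).
\]
The sum over all pairs is $o(N)$. As $\eta$ is arbitrary, the average of $H_N^\sigma/N$ over $I$ has upper limit at most $h$.

The proof of Proposition~\ref{p:low} also applies to the noisy RP. Choose the times $j_l$ from the noise-free trajectory; the noise then changes $\|x_i-x_{j_l}\|$ by more than $r$ with probability $o(1)$, uniformly in $i$. So $\liminf H_N^\sigma/N\ge h$ for every separating $\eps$. Now apply (F) with normalised Lebesgue measure on $I$.

(b) Add the integers $\lfloor N\sigma\zeta_i\rfloor$, $i\le N$, to $W$. Each has entropy $\log(N\sigma)+O(1)$. The enlarged message determines every noisy distance to within $C/N$. It therefore determines each entry of the RP except for thresholds in an interval of length $2C/N$. Hence the average of $H_N^\sigma$ over $I$ is at most $N\log(N\sigma)+O(N)$.

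For the lower bound apply Lemma~\ref{l:cell} with $n=N$ and $Y_j=u_j+\sigma\zeta_j$, letting $\cF_0$ contain the whole noise-free trajectory. Then $p_j=\phi_\sigma(\cdot-u_j)$, where $\phi_\sigma$ is the Gaussian density, and (2) holds with $\Lambda_N=1/\sigma$. We have $\E\bar p_k=\phi_\sigma*p\to p$ in $L^1$, and the covariance bound gives $\operatorname{Var}\bar p_k(y)\le C/(k\sigma)$ uniformly in $y$. Since $p$ has bounded support and $\|\bar p_k-p\|_1=2\int(p-\bar p_k)^+$, condition (1) follows. Lemma~\ref{l:geo} gives $\theta=1$. So $H_N^\sigma\ge(1-o(1))N\log(N\sigma)$ for every $\eps\in I$, and (F) completes the proof.
\end{proof}

For line based measures, noise is usually countered by choosing $\eps>5\sigma$ \citep{thiel02}. For pattern entropies this is not enough: in (b) we have $\eps/\sigma\to\infty$, and yet noise dominates. The window size has to be small compared with $1/\sigma$, with $\sigma$ measured relative to the amplitude of the signal.

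\subsection{Dynamical invariants from a single recurrence plot}

The entropy $H_N$ refers to a distribution of patterns, whereas in practice one RP of size $N$ is given. Move a window of size $w$ along its LOI, and let $\widehat H_w$ be the entropy of the relative frequencies of the $N-w+1$ observed patterns.

\begin{corollary}
Let $w=w_N\uparrow\infty$ with $w=o(\log N)$. Under (D), $\widehat H_w/w\to h_\eps$ in mean for every $\eps\notin\mathcal E$, and the limit is $h$ if $\eps$ is separating. Under (S) with $\theta>0$, $\widehat H_w/w\to\infty$ almost surely.
\end{corollary}

\begin{proof}
We use the entropy estimation theorem of \citet{ow}. For an ergodic finite-valued process with entropy rate $h'>0$, the empirical entropy of the overlapping $l$-blocks in a sample of length $n$, divided by $l$, tends to $h'$ almost surely when $l\uparrow\infty$ and $l\le(\log n)/h'$.

A window of size $w$ determines $w-k+1$ successive windows of size $k$. The theorem therefore gives $\liminf\widehat H_w/w\ge h(T,\RP_k)$ almost surely for each $k$, the case of zero entropy being trivial. So $\liminf\widehat H_w/w\ge h_\eps$, and the stochastic case follows from Theorem~\ref{t:sto}. By concavity of entropy, $\E\widehat H_w\le H_w$. The deterministic case now follows from Theorem~\ref{t:det} and (F).
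\end{proof}

\section{Conclusions}

The growth of the entropy of an RP answers the questions on determinism and chaos that line based measures leave open. Consider the smooth and the noisy systems treated here, at a separating threshold outside $\mathcal E$ and with $\theta>0$, respectively. The limit of $H_N/N$ is zero for deterministic dynamics without entropy, equals the KS entropy for chaos, and is infinite for noise. No limit $\eps\to0$ is needed, and embedding cannot make noise look deterministic.

These results are asymptotic, and we have not tested them numerically. They give no error bars, and the estimator uses windows shorter than the logarithm of the series length, so the warning of \citet{marwan} about short series still applies. They concern fixed thresholds, not a fixed recurrence rate or number of neighbours. Some assumption on the noise is also unavoidable, since a sequence of coin tosses itself satisfies (D). Rates of convergence, and the exact noise crossover for fractal attractors, remain open.

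\end{document}
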